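\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Pointwise constant real bisectional curvature]{Hermitian manifolds with pointwise constant real bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zheng conjectured that a compact Hermitian manifold with constant real bisectional curvature is Chern flat, and Tang recently proved this. We solve the corresponding Schur problem, in which the curvature may depend on the point: in every dimension $n\geq 2$, a compact Hermitian manifold with pointwise constant real bisectional curvature is Chern flat. The main steps are local. We determine all metrics whose real bisectional curvature is pointwise constant and not identically zero. They are explicit conformal changes of complex space forms, and a nonzero constant never occurs. When the real bisectional curvature vanishes, the Chern curvature tensor is at each point an orthogonal sum of two-dimensional blocks, and its norm equals that of $\bar\partial\eta$, where $\eta$ is the torsion one-form. We also deduce rigidity theorems for complete metrics.
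\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The subject of this article is the following space form problem in Hermitian geometry.

\begin{problem}[{\bf Schur problem for real bisectional curvature}]\label{prob}
Let $(M^n,g)$ be a Hermitian manifold whose real bisectional curvature depends only on the point of $M$. If $M$ is compact, must $g$ be Chern flat? Which metrics with nonzero real bisectional curvature occur if $M$ is not compact?
\end{problem}

All manifolds below are connected and have complex dimension $n\geq 2$. Let $R$ be the curvature of the Chern connection of $g$. The {\em real bisectional curvature} associated with a unitary frame $e$ and a nonzero vector $a=(a_1,\ldots,a_n)$ with nonnegative entries is
\[
 B(e,a)=\frac{1}{|a|^2}\sum_{i,k=1}^n R_{i\bar i k\bar k}\,a_ia_k .
\]
X.~Yang and Zheng \cite{YZ} introduced it as the curvature term in the Schwarz lemma for maps into Hermitian manifolds. We call it {\em pointwise constant}, and write $B=c$, if there is a function $c$ on $M$ such that $B(e,a)=c(x)$ for all $a$ and all unitary frames $e$ at $x$. Taking $a=(1,0,\ldots,0)$ shows that the holomorphic sectional curvature $H$ is then equal to $c$ as well.

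Suppose first that $M$ is compact and $c$ is a constant. Yang and Zheng showed that $c\leq 0$ and that $g$ is balanced when $c=0$, and they conjectured that $g$ is always Chern flat. By Boothby's theorem \cite{Boothby}, $M$ is then covered by a complex Lie group. For $c=0$, flatness was proved by Zhou and Zheng \cite{ZhouZ} in dimension three and by Broder and Tang \cite{BT} on manifolds in Fujiki's class $\mathcal C$. Tang \cite{Tang} proved the conjecture in full.

There has been parallel progress for $H$. Wang and Zheng \cite{WZ2} proved that a compact Hermitian manifold with nonzero constant $H$ is K\"ahler. In dimension three Qin and Tian \cite{QT} proved this without compactness. Compact threefolds with $H=0$ are Chern flat \cite{ChenZ,QT}, whereas non-flat compact balanced examples exist in each dimension $n\geq 7$ \cite{QT}.

Less is known when $c$ is a function, because Schur's lemma fails for the Chern connection. Compact surfaces with pointwise constant $H$ were treated by Apostolov, Davidov and Mu\v{s}karov \cite{ADM}. H.~Chen, L.~Chen and Nie \cite{CCN} studied locally conformally K\"ahler metrics, and they found complete metrics for which $H$ is pointwise constant but not constant. Problem \ref{prob} is the counterpart of these questions for $B$. To our knowledge it has not been answered in general dimension. Our first result settles the compact case.

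\begin{theorem}\label{thm1}
A compact Hermitian manifold with pointwise constant real bisectional curvature is Chern flat.
\end{theorem}

This follows from two local statements. The first one answers the second question in Problem \ref{prob}. We write $\omega$ for the K\"ahler form of $g$.

\begin{theorem}\label{thm2}
Let $(M^n,g)$ be a Hermitian manifold with $B=c$, where the function $c$ is not identically zero. Then $c$ has no zeros. If $\varepsilon=\pm1$ is its sign, then $|c|g$ is a K\"ahler metric of constant holomorphic sectional curvature $2\varepsilon$, and
\begin{equation}\label{eq:logc}
 \sqrt{-1}\,\partial\bar\partial\log|c|=-c\,\omega .
\end{equation}
Near each point there are holomorphic coordinates $z$ and a nowhere zero holomorphic function $F$ such that
\begin{equation}\label{eq:model}
 g_{i\bar j}=|F|^2\Big(\delta_{ij}-\frac{\varepsilon\,\bar z_iz_j}{1+\varepsilon|z|^2}\Big),
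 \qquad
 c=\frac{\varepsilon}{|F|^2(1+\varepsilon|z|^2)} .
\end{equation}
Conversely, every metric \eqref{eq:model} satisfies $B=c$.
\end{theorem}

By \eqref{eq:logc}, no Hermitian metric has nonzero constant real bisectional curvature, even on a small open set. The second local statement concerns $c=0$. Let $\eta$ be Gauduchon's torsion one-form \cite{Gauduchon}, defined by $\partial\omega^{n-1}=-\eta\wedge\omega^{n-1}$. The metric is balanced exactly when $\eta=0$.

\begin{theorem}\label{thm3}
Let $(M^n,g)$ be a Hermitian manifold with $B=0$. Then the following hold at every $x\in M$.
\begin{enumerate}
\item[(i)] In a unitary frame, $\sum|R_{i\bar jk\bar\ell}|^2=\sum|\eta_{k,\bar j}|^2$. Thus $R$ vanishes at $x$ if and only if $\bar\partial\eta$ does.
\item[(ii)] There is an orthogonal decomposition $T^{1,0}_xM=V_0\oplus V_1\oplus\cdots\oplus V_m$, with $\dim V_a=2$ for $a\geq1$, such that $R$ is the direct sum of zero on $V_0$ and of nonzero tensors on $V_1,\ldots,V_m$.
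\end{enumerate}
\end{theorem}

In particular, a balanced metric with $B=0$ is Chern flat, with no global hypothesis. Every $m\leq n/2$ occurs in (ii). For complete metrics we obtain the following.

\begin{theorem}\label{thm4}
Let $(M^n,g)$ be a complete Hermitian manifold with $B=c$. Then either $c>0$ everywhere or $c\equiv0$. In the second case $g$ is Chern flat under either of the following conditions:
\begin{enumerate}
\item[(a)] $(M,g)$ is parabolic;
\item[(b)] $\bar\partial\eta+\partial\bar\eta=0$.
\end{enumerate}
\end{theorem}

Condition (a) holds when the volume is finite. Condition (b) holds when the Lee form is closed, that is, when $g$ is locally conformally balanced. Complete metrics with $c>0$ exist. We do not know whether every complete metric with $B=0$ is Chern flat.

The starting point of the proofs is that the second Bianchi identity is unaffected when the two barred indices of $R$ are exchanged. This fact is also used in \cite{ChenZ,WZ2}. When $B=c$, we show that it forces a quadratic equation on $R$ in which neither the torsion nor any derivative appears. The equation can be analyzed in one tangent space. One step of that analysis uses the square sum computation of Wang and Zheng \cite[Proposition 1]{WZ1}, which is also familiar from moment maps on varieties of algebras \cite{Lauret}.

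The quadratic equation is derived in \S\ref{sec:prelim}. Theorem \ref{thm2} is proved in \S\ref{sec:nonzero}, Theorems \ref{thm3} and \ref{thm1} in \S\ref{sec:zero}, and Theorem \ref{thm4} in \S\ref{sec:complete}. Section \ref{sec:examples} contains two examples.

\section{Preliminaries}\label{sec:prelim}

Let $\nabla$ be the Chern connection of $(M^n,g)$ and $T$ its torsion. Let $e$ be a local unitary frame with dual coframe $\varphi$, so that $\omega=\sqrt{-1}\sum_i\varphi_i\wedge\bar\varphi_i$. Write $\nabla e_k=\sum_\ell\theta_{k\ell}e_\ell$ and $T(e_i,e_k)=\sum_\ell T^\ell_{ik}e_\ell$. We have $T(e_i,\bar e_j)=0$ and $\eta_k=\sum_iT^i_{ik}$. The structure equations are
\begin{equation}\label{eq:structure}
\begin{aligned}
 d\varphi_\ell&=-\sum_k\theta_{k\ell}\wedge\varphi_k+\frac12\sum_{i,k}T^\ell_{ik}\,\varphi_i\wedge\varphi_k,\\
 \Theta_{k\ell}&:=(d\theta-\theta\wedge\theta)_{k\ell}=\sum_{i,j}R_{i\bar jk\bar\ell}\,\varphi_i\wedge\bar\varphi_j .
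\end{aligned}
\end{equation}
Indices after a comma denote derivatives with respect to $\nabla$. We need the Bianchi identities
\begin{eqnarray}
&& T^\ell_{ik,\bar j}=R_{k\bar ji\bar\ell}-R_{i\bar jk\bar\ell}, \label{eq:B1}\\
&& R_{i\bar jk\bar\ell,p}-R_{p\bar jk\bar\ell,i}+\sum_sT^s_{pi}R_{s\bar jk\bar\ell}=0. \label{eq:B2}
\end{eqnarray}
For a compactly supported vector field $X$ of type $(1,0)$, Stokes' theorem gives $\int\sum_k X^k{}_{,k}=\int\eta(X)$. Take $X^k=f^2\bar\eta_k$, where $f$ is real with compact support, and conjugate. This gives
\begin{equation}\label{eq:stokes}
 \int_M f^2\sum_k\eta_{k,\bar k}=\int_M f^2|\eta|^2-2\int_M f\sum_k\eta_k\,\bar e_k(f).
\end{equation}

\begin{lemma}[\cite{YZ}]\label{lemma-polar}
The condition $B=c$ is equivalent to
\begin{equation}\label{eq:polar}
 R_{i\bar jk\bar\ell}+R_{k\bar\ell i\bar j}=2c\,\delta_{i\ell}\delta_{kj},\qquad 1\leq i,j,k,\ell\leq n.
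\end{equation}
In particular, $c$ is smooth.
\end{lemma}

\begin{proof}
By the spectral theorem, $B=c$ means that $\sum R_{i\bar jk\bar\ell}X_{ij}X_{k\ell}=c\tr(X^2)$ for every nonnegative Hermitian matrix $X$. These matrices contain an open subset of a real form of $M_n(\C)$. The identity therefore holds for all complex matrices, and \eqref{eq:polar} is its polarization.
\end{proof}

Exchanging two indices of $R$ produces two more matrices of $(1,1)$-forms:
\[
 \Theta'_{k\ell}=\sum_{i,j}R_{i\bar\ell k\bar j}\,\varphi_i\wedge\bar\varphi_j,
 \qquad
 \Theta''_{k\ell}=\sum_{i,j}R_{k\bar ji\bar\ell}\,\varphi_i\wedge\bar\varphi_j .
\]
Like $\Theta$, they represent global forms with values in $\mathrm{End}(T^{1,0}M)$.

\begin{proposition}\label{prop-commute}
If $B=c$, then $\Theta\wedge\Theta'=\Theta'\wedge\Theta$.
\end{proposition}

\begin{proof}
Let $d^\nabla=\partial^\nabla+\bar\partial^\nabla$ be the covariant exterior derivative. The left side of \eqref{eq:B2} lists the components of $\partial^\nabla\Theta$. Interchanging $j$ and $\ell$ in it gives the components of $\partial^\nabla\Theta'$, so $\partial^\nabla\Theta'=0$. The conjugate identity gives $\bar\partial^\nabla\Theta''=0$ in the same way.

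By \eqref{eq:polar}, $\Theta'+\Theta''=\gamma I$, where $\gamma=2c\sum_i\varphi_i\wedge\bar\varphi_i$. Hence $d^\nabla\Theta'=(\bar\partial\gamma)I$. Applying $d^\nabla$ once more, we get
\[
 \Theta'\wedge\Theta-\Theta\wedge\Theta'=(\partial\bar\partial\gamma)I .
\]
The left side has trace zero, since the entries are $2$-forms. Thus $\partial\bar\partial\gamma=0$, and both sides vanish.
\end{proof}

\paragraph{\textbf{The curvature as an operator.}}
Fix $x\in M$ and put $V=T^{1,0}_xM$. For an endomorphism $X$ of $V\otimes V$, write $X(e_i\otimes e_k)=\sum X^{j\ell}_{ik}\,e_j\otimes e_\ell$. Its partial trace $\tr_1X\in\mathrm{End}(V)$ sends $e_k$ to $\sum_{i,\ell}X^{i\ell}_{ik}e_\ell$. Norms of operators are Hilbert--Schmidt norms.

Setting $R^{j\ell}_{ik}=R_{i\bar jk\bar\ell}$ makes $R$ a self-adjoint operator. Let $\sigma$ be the flip $u\otimes v\mapsto v\otimes u$, whose eigenspaces are $S^2V$ and $\Lambda^2V$. Equation \eqref{eq:polar} says that $R-c\sigma$ anticommutes with $\sigma$. Therefore
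\begin{equation}\label{eq:PQ}
 R=c\sigma+P+Q,\qquad Q=P^*,
\end{equation}
where $P$ maps $\Lambda^2V$ to $S^2V$ and vanishes on $S^2V$. The components $P^{j\ell}_{ik}$ are skew in the lower indices and symmetric in the upper ones. For $Q$ the symmetries are reversed.

Put $A=\tr_1P$, so that $A^*=\tr_1Q$ and $\tr A=0$. Contracting \eqref{eq:PQ} and \eqref{eq:B1} gives
\begin{equation}\label{eq:traces}
 \rho_{i\bar j}:=\sum_kR_{i\bar jk\bar k}=c\,\delta_{ij}-(A+A^*)^j_i,
 \qquad
 \eta_{k,\bar j}=-2A^j_k-(n-1)c\,\delta_{kj}.
\end{equation}
Here $\rho$ is the first Chern Ricci tensor, whose associated $(1,1)$-form is closed. Finally, set
\[
 A_1=A\otimes I,\qquad A_2=I\otimes A,\qquad S=A_2+A_1,\qquad D=A_2-A_1 .
\]
The operator $S$ preserves $S^2V$ and $\Lambda^2V$, while $D$ maps each of them into the other.

\begin{lemma}\label{lemma-quadratic}
Assume $B=c$. For fixed $k,\ell$, put
\[
 Z^{jq}_{ip}=2\sum_s\big(Q^{qs}_{pk}P^{j\ell}_{is}-P^{js}_{ik}Q^{q\ell}_{ps}\big)
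 +c\,\delta_{kq}P^{j\ell}_{ip}+c\,\delta_{p\ell}Q^{jq}_{ik}.
\]
Then
\begin{equation}\label{eq:Z}
 Z^{jq}_{ip}-Z^{jq}_{pi}-Z^{qj}_{ip}+Z^{qj}_{pi}=0.
\end{equation}
If $Y$ is the operator with components $Y^{q\ell}_{pk}=\sum_{i,s}P^{qs}_{ik}Q^{i\ell}_{ps}$, then
\begin{equation}\label{eq:traced}
 [A_2,Q]+[P,A_2^*]+[Q,P]+Y-\sigma Y\sigma+c\,(\sigma A_1+\sigma A_2^*+P+Q)=0.
\end{equation}
In particular,
\begin{equation}\label{eq:SS}
 2PQ=DQ+PD^*+c\,(S+S^*)\qquad\text{on } S^2V.
\end{equation}
\end{lemma}

\begin{proof}
To an operator $X$ attach the matrix of forms $\widehat X_{k\ell}=\sum X^{j\ell}_{ik}\varphi_i\wedge\bar\varphi_j$. Then $\Theta=c\widehat\sigma+\widehat P+\widehat Q$. The matrix $\Theta'$ is attached to $\sigma R=cI+P-Q$, so it differs from $\widehat P-\widehat Q$ by a scalar form. The symmetries of $P$ and $Q$ give $\widehat P\wedge\widehat\sigma=\widehat\sigma\wedge\widehat Q=0$. Proposition \ref{prop-commute} thus becomes
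\[
 2\big(\widehat Q\wedge\widehat P-\widehat P\wedge\widehat Q\big)
 +c\,\widehat\sigma\wedge\widehat P+c\,\widehat Q\wedge\widehat\sigma=0.
\]
The $(k,\ell)$ entry of the left side is $\sum Z^{jq}_{ip}\,\varphi_i\wedge\bar\varphi_j\wedge\varphi_p\wedge\bar\varphi_q$. This proves \eqref{eq:Z}.

Now put $j=i$ and sum over $i$. Regard each of the four sums as an operator with lower indices $(p,k)$ and upper indices $(q,\ell)$. They are
\begin{align*}
 \textstyle\sum_iZ^{iq}_{ip}&:\quad 2[A_2,Q]+c\,\sigma A_1+c\,\sigma A_2^*,\\
 \textstyle\sum_iZ^{iq}_{pi}&:\quad 2\sigma Y\sigma-2QP-c\,\sigma A_1-c\,Q,\\
 \textstyle\sum_iZ^{qi}_{ip}&:\quad 2PQ-2Y-c\,P-c\,\sigma A_2^*,\\
 \textstyle\sum_iZ^{qi}_{pi}&:\quad 2[P,A_2^*]+c\,P+c\,Q.
\end{align*}
Combining them with the signs in \eqref{eq:Z} and dividing by $2$ gives \eqref{eq:traced}.

Lastly, take the block of \eqref{eq:traced} from $S^2V$ to $S^2V$. The term $Y-\sigma Y\sigma$ has no such block. Since $2A_2=S+D$ and $2A_1=S-D$, the other terms give $\frac12DQ+\frac12PD^*-PQ+\frac c2(S+S^*)=0$, which is \eqref{eq:SS}.
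\end{proof}

\section{The case when $c\not\equiv0$}\label{sec:nonzero}

We first show that \eqref{eq:SS} determines the first Chern Ricci tensor wherever $c\neq0$.

\begin{proposition}\label{prop-einstein}
Assume $B=c$. At every point where $c\neq0$ we have $A+A^*=0$, and hence $\rho=c\,g$.
\end{proposition}

\begin{proof}
Let $v$ be a unit eigenvector of $A^*$ with eigenvalue $\mu$, and put $w=v\otimes v$. Then $D^*w=0$ and $S^*w=2\mu w$. Apply \eqref{eq:SS} to $w$ and take the inner product with $w$. The two terms containing $D$ vanish, leaving
\[
 |Qw|^2=2c\operatorname{Re}\mu .
\]
Thus $c\operatorname{Re}\mu\geq0$ for every eigenvalue $\mu$ of $A^*$. Since $\tr A^*=0$, all these real parts are zero. It follows that $Qw=0$.

Now \eqref{eq:SS} applied to $w$ reads $(S+S^*)w=0$. In other words, $v'\otimes v+v\otimes v'=0$ for $v'=(A+A^*)v$. So $v'=0$ and $Av=-\mu v$.

Let $V'$ be the span of all eigenvectors of $A^*$. We have shown that $A+A^*$ vanishes on $V'$ and that $A$ preserves $V'$. The orthogonal complement of $V'$ is then invariant under $A^*$ and contains no eigenvector of $A^*$, so it is zero. This proves $A+A^*=0$, and $\rho=c\,g$ follows from \eqref{eq:traces}.
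\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}.}]
By Proposition \ref{prop-einstein}, $d(c\,\omega)=0$ on the open set $\{c\neq0\}$. The same holds on its closure by continuity, and trivially outside the closure. Hence $dc\wedge\omega=-c\,d\omega$ on $M$. Since $n\geq2$, wedging with $\omega$ is injective on $1$-forms, so locally $|dc|\leq C|c|$ for a constant $C$. By Gronwall's inequality the zero set of $c$ is open. It is also closed and is not all of $M$, so it is empty.

Thus $h=|c|g$ is a K\"ahler metric. Write $g=e^uh$, where $u=-\log|c|$. In holomorphic coordinates,
\[
 R_{i\bar jk\bar\ell}=e^u\big(R^h_{i\bar jk\bar\ell}-u_{i\bar j}h_{k\bar\ell}\big).
\]
Put $w_{i\bar j}=u_{i\bar j}-\varepsilon h_{i\bar j}$. Since $ce^u=\varepsilon$, equation \eqref{eq:polar} is equivalent to
\begin{equation}\label{eq:conformal}
 2R^h_{i\bar jk\bar\ell}=2\varepsilon\big(h_{i\bar j}h_{k\bar\ell}+h_{i\bar\ell}h_{k\bar j}\big)
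 +w_{i\bar j}h_{k\bar\ell}+w_{k\bar\ell}h_{i\bar j}.
\end{equation}
Taking the trace over $k,\ell$ gives
\[
 \rho_{i\bar j}=\rho^h_{i\bar j}-n\,u_{i\bar j}
 =\varepsilon h_{i\bar j}-\frac n2w_{i\bar j}+\frac12(\tr_hw)\,h_{i\bar j}.
\]
We know that $\rho=c\,g=\varepsilon h$, so $w=\lambda h$ for a function $\lambda$. The left side of \eqref{eq:conformal} is symmetric in $i$ and $k$, and this forces $\lambda=0$. Therefore $h$ has constant holomorphic sectional curvature $2\varepsilon$, and $u_{i\bar j}=\varepsilon h_{i\bar j}=c\,g_{i\bar j}$, which is \eqref{eq:logc}.

Choose local coordinates in which $h_{i\bar j}=\varepsilon\,\partial_i\partial_{\bar j}\log(1+\varepsilon|z|^2)$. Then $u-\log(1+\varepsilon|z|^2)$ is pluriharmonic, so it equals $\log|F|^2$ for a nowhere zero holomorphic function $F$. This gives \eqref{eq:model}. Conversely, a metric of the form \eqref{eq:model} is $e^uh$ for these $u$ and $h$. It satisfies \eqref{eq:conformal} with $w=0$, and hence has $B=\varepsilon e^{-u}$.
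\end{proof}

\section{The case when $c=0$}\label{sec:zero}

In this section $B=0$. We begin by extracting a cyclic identity from \eqref{eq:Z}.

\begin{lemma}\label{lemma-cyclic}
For all indices,
\begin{equation}\label{eq:cyclic}
 \sum_s\big(P^{js}_{ik}Q^{q\ell}_{ps}+P^{js}_{kp}Q^{q\ell}_{is}+P^{js}_{pi}Q^{q\ell}_{ks}\big)=0.
\end{equation}
Moreover, $QP=QD$ and $SQ=0$.
\end{lemma}

\begin{proof}
Skew-symmetrize \eqref{eq:Z} in $i,k,p$. The first product in the definition of $Z$ drops out, because $Q^{qs}_{pk}$ is symmetric in $p,k$. What remains says that the left side of \eqref{eq:cyclic} is symmetric in $j,q$. It is also skew in $q,\ell$, and a tensor with both symmetries is zero.

Put $j=i$ in \eqref{eq:cyclic} and sum. The result is $QA_2-QP-QA_1=0$, so $QP=QD$. Putting $q=i$ and summing gives instead
\[
 Y-Y\sigma=A_2^*P .
\]
Let $Y_0$ be the block of $Y$ from $\Lambda^2V$ to $S^2V$. The last equation gives $4Y_0=S^*P$. The same block of \eqref{eq:traced} gives $PS^*-S^*P+4Y_0=0$. Hence $PS^*=0$, and its adjoint is $SQ=0$.
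\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}(i).}]
We have $\tr(QA_2)=\tr(A^*A)$, and $\tr(QA_1)=-\tr(QA_2)$ because $\sigma Q\sigma=-Q$. Lemma \ref{lemma-cyclic} then gives
\[
 |P|^2=\tr(QP)=\tr(QD)=2|A|^2 .
\]
So $|R|^2=2|P|^2=4|A|^2$, which equals $\sum|\eta_{k,\bar j}|^2$ by \eqref{eq:traces}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}.}]
If $c\not\equiv0$, then by Theorem \ref{thm2} the function $-\varepsilon\log|c|$ is smooth and strictly plurisubharmonic. This is impossible on a compact manifold, so $c\equiv0$. Now $\sum_k\eta_{k,\bar k}=0$ by \eqref{eq:traces}, and \eqref{eq:stokes} with $f=1$ gives $\eta=0$, as in \cite{YZ}. Theorem \ref{thm3}(i) gives $R=0$.
\end{proof}

The rest of this section proves the block decomposition. Put
\[
 U=\im Q\subseteq\Lambda^2V,\qquad W=\im A+\im A^*\subseteq V .
\]
The space $U$ is the orthogonal complement of $\ker P$. The last step in the next proof is the square sum computation of \cite[Proposition 1]{WZ1}, with the Chern torsion replaced by $Q$.

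\begin{lemma}\label{lemma-invariant}
We have $U\subseteq\Lambda^2W$. On $U$ we have $P=D$ and $S=S^*=0$.
\end{lemma}

\begin{proof}
Consider the operator $N=(P-D)Q$ on $S^2V$. Equation \eqref{eq:SS} says that $N+N^*=0$, while $Q(P-D)=0$ gives $N^2=0$. So $N=0$, which means that $P=D$ on $U$. The identity $SQ=0$ means that $S=0$ on $U$.

Since $A_1Q=-A_2Q$, we have $\tr_1(QA_1)=\tr_1(A_1Q)=-AA^*$. Therefore
\begin{equation}\label{eq:partial}
 \tr_1(QP)=\tr_1(QA_2)-\tr_1(QA_1)=A^*A+AA^* .
\end{equation}
If $v\perp W$, then \eqref{eq:partial} gives $\sum_i|P(e_i\otimes v)|^2=0$. Thus $U$ is orthogonal to $V\otimes W^\perp$, and so $U\subseteq\Lambda^2W$.

Finally, $[S,S^*]=[A,A^*]\otimes I+I\otimes[A,A^*]$, and $QP$ commutes with $\sigma$. Using $SQ=0$ and \eqref{eq:partial}, we get
\[
 |S^*Q|^2=\tr\big([S,S^*]\,QP\big)=2\tr\big((AA^*-A^*A)(AA^*+A^*A)\big)=0.\qedhere
\]
\end{proof}

We now identify $\xi=\sum\xi_{ik}\,e_i\otimes e_k$ with the matrix $(\xi_{ik})$, and regard $A$ as a matrix acting on column vectors. Then $A_1\xi=A\xi$ and $A_2\xi=\xi\,{}^t\!A$. Elements of $U$ are skew-symmetric matrices, and Lemma \ref{lemma-invariant} says that
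\begin{equation}\label{eq:matrix}
 A\xi=-\xi\,{}^t\!A,\qquad A^*\xi=-\xi\bar A,\qquad P\xi=-2A\xi\qquad(\xi\in U).
\end{equation}
By the first two equations, every product $\xi\zeta^*$ with $\xi,\zeta\in U$ commutes with $A$ and $A^*$. Fix an orthonormal basis $\xi_1,\ldots,\xi_m$ of $U$.

\begin{lemma}\label{lemma-frame}
The matrix $E=2\sum_\alpha\xi_\alpha\xi_\alpha^*$ is the orthogonal projection onto $W$. For all $\xi\in U$ and $u\in V$,
\begin{equation}\label{eq:K}
 K_\xi(u):=\sum_\alpha\xi_\alpha\wedge(\xi\xi_\alpha^*u)=0\qquad\text{in }\Lambda^3V.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:matrix},
\begin{equation}\label{eq:Pbasis}
 P^{j\ell}_{ik}=-2\sum_\alpha(A\xi_\alpha)_{j\ell}\,\overline{(\xi_\alpha)_{ik}} .
\end{equation}
Contracting $\ell$ with $i$ gives $A=AE$. Since $E$ is Hermitian and commutes with $A$, we get $EA=A$ and $EA^*=A^*$. So $E$ is the identity on $W$. It vanishes on $W^\perp$, since each $\xi_\alpha^*$ does.

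The conjugate of \eqref{eq:cyclic} says that the cyclic sum of $\sum_sQ^{ik}_{js}P^{ps}_{q\ell}$ over $i,k,p$ is zero. Multiply it by $u_j\xi_{q\ell}$, sum over $j,q,\ell$, and use \eqref{eq:Pbasis}. We obtain
\[
 0=\sum_\alpha\xi_\alpha\wedge(A\xi\xi_\alpha^*A^*u)=K_\xi(AA^*u).
\]
Thus $K_\xi$ vanishes on $\im(AA^*)=\im A$. Let $A^*$ act on the exterior algebra of $V$ as a derivation. It kills each $\xi_\alpha$ and commutes with $\xi\xi_\alpha^*$, so $A^*\cdot K_\xi(u)=K_\xi(A^*u)$. Hence $K_\xi$ also vanishes on $\im(A^*A)=\im A^*$, and so on $W$. It clearly vanishes on $W^\perp$.
\end{proof}

\begin{lemma}\label{lemma-triple}
For all $\xi,\nu,\zeta\in U$ we have $\xi\nu^*\zeta=\zeta\nu^*\xi$.
\end{lemma}

\begin{proof}
Put $v_\alpha=\xi\xi_\alpha^*u$. In components, \eqref{eq:K} is
\[
 \sum_\alpha\big((\xi_\alpha)_{ik}(v_\alpha)_p+(\xi_\alpha)_{kp}(v_\alpha)_i+(\xi_\alpha)_{pi}(v_\alpha)_k\big)=0.
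\]
Multiply by $\overline{\xi_{ik}}$ and sum over $i,k$. With $X=\xi\xi^*$, so that $\bar X=\xi^*\xi$, the result is
\[
 X=2\sum_\alpha\xi_\alpha\bar X\xi_\alpha^* .
\]
We also have $EX=X$ and $2\sum_\alpha\xi_\alpha^*\xi_\alpha=\bar E$. Therefore
\[
 2\sum_\alpha|X\xi_\alpha-\xi_\alpha\bar X|^2=\tr(X^2E)+\tr(\bar X^2\bar E)-2\tr(X^2)=0.
\]
So $\xi\xi^*\zeta=\zeta\xi^*\xi$ for all $\xi,\zeta\in U$. Both sides are sesquilinear expressions in $\xi$, and polarization gives the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3}(ii).}]
By Lemma \ref{lemma-triple} and its adjoint,
\[
 (\xi\nu^*)(\zeta\kappa^*)=\zeta\nu^*\xi\kappa^*=(\zeta\kappa^*)(\xi\nu^*)
 \qquad(\xi,\nu,\zeta,\kappa\in U).
\]
So the matrices $\xi\nu^*$ form a commuting family that is closed under taking adjoints. They preserve $W$, which is thus the orthogonal sum of their joint eigenspaces $V_a$, $a\geq1$. Put $V_0=W^\perp$.

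Fix $a\geq1$. Since $E=I$ on $V_a$, there is $\xi\in U$ such that the eigenvalues $t_\alpha$ of the matrices $\xi\xi_\alpha^*$ on $V_a$ are not all zero. Put $\zeta=\sum_\alpha t_\alpha\xi_\alpha\neq0$. By \eqref{eq:K}, $\zeta\wedge u=0$ for all $u\in V_a$. Hence $\zeta$ is decomposable, and the plane $\Pi=\im\zeta$ contains $V_a$.

For any $\kappa,\nu\in U$, Lemma \ref{lemma-triple} gives
\[
 {}^t(\kappa\nu^*\zeta)=-\zeta\nu^*\kappa=-\kappa\nu^*\zeta .
\]
So $\kappa\nu^*\zeta$ is skew-symmetric and has image in $\Pi$, which makes it a multiple of $\zeta$. It follows that every $\kappa\nu^*$ acts on $\Pi$ as a scalar. Therefore $V_a=\Pi$ and $\Lambda^2V_a\subseteq U$.

The number of these planes is $\frac12\dim W=\frac12\tr E=m$, so $U=\bigoplus_{a=1}^m\Lambda^2V_a$. The matrix $A$ commutes with the family and so preserves each $V_a$. Since $P$ equals $D$ on $U$ and vanishes on $U^\perp$, it is a direct sum of nonzero maps $\Lambda^2V_a\to S^2V_a$. The assertion follows from $R=P+P^*$.
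\end{proof}

\section{The case when $g$ is complete}\label{sec:complete}

We first exclude negative $c$. The argument uses an auxiliary flat metric, in the manner of Fujimoto's work on Gauss maps of minimal surfaces \cite{Fujimoto}.

\begin{proposition}\label{prop-negative}
A Hermitian metric with $B=c<0$ is not complete.
\end{proposition}

\begin{proof}
Suppose that $g$ is complete, and pass to the universal cover. By Theorem \ref{thm2}, the metric $|c|g$ has a developing map $z$ into the unit ball, and \eqref{eq:model} holds globally with $\varepsilon=-1$. We may assume that $z(x)=0$ for some $x$. Let $C$ be the component through $x$ of the smooth curve $\{z_2=\cdots=z_n=0\}$. It is closed in $M$, so the induced metric
\[
 g|_C=\frac{|F|^2|dz_1|^2}{1-|z_1|^2}
\]
is complete.

Let $\{|t|<b\}$ be the largest disc on which the exponential map $\phi$ at $x$ of the flat metric $|F|^4|dz_1|^2$ is defined. Then $\phi$ is holomorphic, and $f=z_1\circ\phi$ satisfies $|F\circ\phi|^2|f'|=1$. As $f$ is bounded and nonconstant, $b<\infty$. By the Schwarz--Pick lemma,
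\[
 \phi^*g=\frac{|f'|}{1-|f|^2}\,|dt|^2\leq\frac{b}{b^2-|t|^2}\,|dt|^2 .
\]
The radii of the disc have bounded length in the last metric, so the image of $\phi$ is relatively compact in $C$. All geodesics of the flat metric issuing from $x$ can then be prolonged by a fixed amount. This contradicts the choice of $b$.
\end{proof}

\begin{proposition}\label{prop-lcb}
A complete Hermitian metric with $B=0$ and $\bar\partial\eta+\partial\bar\eta=0$ is Chern flat.
\end{proposition}

\begin{proof}
By \eqref{eq:traces}, the second hypothesis means that $A=A^*$. Suppose that the maximal rank $m$ of $P$ is positive, and let $\Omega$ be the open set where it is attained. We will find an entire curve that violates the Schwarz lemma.

Over $\Omega$ the spaces $U=\bigoplus_a\Lambda^2V_a$ form a smooth bundle. In unitary frames they all lie in one orbit of the unitary group, so the planes $V_a$ can locally be chosen smoothly. They are unique up to order, since the lines $\Lambda^2V_a$ contain all decomposable elements of $U$. By Lemma \ref{lemma-invariant}, $A|_{V_a}$ is nonzero and has trace zero. Hence there are local unitary frames with
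\[
 V_a=\operatorname{span}\{e_{2a-1},e_{2a}\},\qquad
 Ae_{2a-1}=-\tfrac12r_ae_{2a-1},\qquad Ae_{2a}=\tfrac12r_ae_{2a},\qquad r_a>0.
\]
As $P=D$ on $U$, the matrix $\Theta$ is diagonal in such a frame. Its nonzero entries are
\[
 \Theta_{2a-1,2a-1}=-r_a\,\varphi_{2a}\wedge\bar\varphi_{2a},\qquad
 \Theta_{2a,2a}=r_a\,\varphi_{2a-1}\wedge\bar\varphi_{2a-1}.
\]

The Bianchi identity $d\Theta=\theta\wedge\Theta-\Theta\wedge\theta$ gives $d\Theta_{ii}=0$ and $\theta_{ij}\wedge(\Theta_{jj}-\Theta_{ii})=0$. For the first block, the latter equation implies
\begin{equation}\label{eq:theta}
 \theta_{1j}\in\operatorname{span}\{\varphi_2,\bar\varphi_2\}\quad(j\neq1),\qquad
 \theta_{2j}\in\operatorname{span}\{\varphi_1,\bar\varphi_1\}\quad(j\neq2).
\end{equation}
Write $r=r_1$. Using \eqref{eq:structure} and \eqref{eq:theta}, take the coefficient of $\varphi_k\wedge\varphi_2\wedge\bar\varphi_2$ in $d\Theta_{11}=0$ and that of $\varphi_2\wedge\varphi_1\wedge\bar\varphi_1$ in $d\Theta_{22}=0$. We find
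\[
 e_k(\log r)=-T^2_{k2}\quad(k\neq2),\qquad e_2(\log r)=-T^1_{21}.
\]
The same applies to each block, so $|\partial\log(r_1\cdots r_m)|\leq m|T|$ on $\Omega$. The $r_a$ are the nonzero singular values of $P$. Their product is thus $|\Lambda^mP|$, a continuous function on $M$ that vanishes exactly outside $\Omega$. By the gradient bound it cannot tend to zero along a smooth path $[0,1]\to M$ starting in $\Omega$. Hence $\Omega=M$.

On the universal cover of $M$, the line field $\C e_1$ is now globally defined. By \eqref{eq:theta}, both $\nabla_{e_1}e_1$ and $\nabla_{\bar e_1}e_1$ are multiples of $e_1$. Since $T(e_1,\bar e_1)=0$, the line field is tangent to a foliation by complex curves, and $\nabla$ restricts to the Chern connection of each leaf. The leaves are flat because $R_{1\bar11\bar1}=0$, and they are complete because $g$ is. So there is a holomorphic map $f$ from $\C$ into a leaf with $|f'|=1$.

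The form $r\varphi_2\wedge\bar\varphi_2$ is closed, so $d\varphi_2\equiv0$ modulo $\varphi_2,\bar\varphi_2$. By \eqref{eq:structure} and \eqref{eq:theta}, the only term of $d\varphi_2$ involving $\bar\varphi_2$ is a multiple of $\varphi_2\wedge\bar\varphi_2$. Thus $d\varphi_2\wedge\varphi_2=0$. This means that $\varphi_2$ spans an integrable holomorphic line subbundle of the cotangent bundle. Locally we can therefore write
\[
 r\,\varphi_2\wedge\bar\varphi_2=\lambda\,dw\wedge d\bar w,
\]
with $w$ holomorphic and $\lambda>0$. By closedness, $\lambda$ is a smooth function of $w$ alone. In particular, $r=\lambda|dw|^2$ and $\lambda$ is locally constant along $f$.

A nowhere zero holomorphic section $s$ of a Hermitian holomorphic bundle with curvature $\mathcal R$ satisfies $\partial\bar\partial\log|s|^2(v,\bar v)\geq-\langle\mathcal R_{v\bar v}s,s\rangle/|s|^2$. For the section $dw$ of the cotangent bundle and $v=e_1$, the right side is $R_{1\bar12\bar2}=r$. Hence
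\[
 \frac{\partial^2}{\partial t\,\partial\bar t}\log(r\circ f)\geq r\circ f>0\qquad\text{on }\C.
\]
So $(r\circ f)|dt|^2$ is a metric on $\C$ whose curvature is bounded above by a negative constant. The Ahlfors--Schwarz lemma \cite{Ahlfors} shows that no such metric exists.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm4}.}]
Theorem \ref{thm2} and Proposition \ref{prop-negative} show that $c>0$ or $c\equiv0$. Assume $c\equiv0$. Case (b) is Proposition \ref{prop-lcb}.

For case (a), note that $\sum_k\eta_{k,\bar k}=0$. By \eqref{eq:stokes} and the Cauchy--Schwarz inequality,
\[
 \int_Mf^2|\eta|^2\leq4\int_M|\bar\partial f|^2
\]
for every real $f$ with compact support. Parabolicity means that there are such functions $f_j$ with $f_j\to1$ locally uniformly and $\int_M|df_j|^2\to0$. Hence $\eta=0$, and $R=0$ by Theorem \ref{thm3}(i).
\end{proof}

\section{Two noncompact examples}\label{sec:examples}

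Take $\varepsilon=1$ and $F=1$ in \eqref{eq:model}. The resulting metric on $\C^n$ is $1+|z|^2$ times the Fubini--Study metric; compare the examples for $H$ in \cite{CCN}. It is bounded below by $|dz|^2/(1+|z|^2)$, so it is complete, and it has $B=1/(1+|z|^2)$. Thus the case $c>0$ of Theorem \ref{thm4} occurs, and compactness cannot be replaced by completeness in Theorem \ref{thm1}.

The second example shows that the blocks in Theorem \ref{thm3} occur, and that Proposition \ref{prop-lcb} needs completeness.

\begin{proposition}
For each $m$ with $0\leq m\leq n/2$, there is a Hermitian manifold of dimension $n$ with $B=0$ and $\bar\partial\eta+\partial\bar\eta=0$ whose curvature has exactly $m$ blocks at every point.
\end{proposition}

\begin{proof}
On $\{(w,z)\in\C^2:|w|<1\}$, let $g$ be the metric with unitary coframe
\[
 \varphi_1=(1+|z|^2)\,dw,\qquad \varphi_2=(1-|w|^2)\,dz .
\]
It is conformal to the product of a hyperbolic metric and a spherical metric. The tangent bundle is an orthogonal sum of two holomorphic line bundles, so $\Theta$ is diagonal. With $r=2(1+|z|^2)^{-2}(1-|w|^2)^{-2}$, its entries are
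\[
 \Theta_{11}=-2\partial\bar\partial\log(1+|z|^2)=-r\,\varphi_2\wedge\bar\varphi_2,\qquad
 \Theta_{22}=-2\partial\bar\partial\log(1-|w|^2)=r\,\varphi_1\wedge\bar\varphi_1 .
\]
The only nonzero components of $R$ are $R_{1\bar12\bar2}=-R_{2\bar21\bar1}=r$. Hence \eqref{eq:polar} holds with $c=0$, and $A=\operatorname{diag}(-r/2,r/2)$ is Hermitian. Both properties pass to products. The product of $m$ copies of this surface with the Euclidean space $\C^{n-2m}$ is the required manifold.
\end{proof}

\end{document}
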